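\documentclass[a4paper,leqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,mathtools,enumitem}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\DeclareMathOperator{\Mod}{mod}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Area}{Area}
\newcommand{\D}{\mathbb{D}}
\newcommand{\Dc}{\overline{\mathbb{D}}}
\newcommand{\T}{\mathbb{S}^{1}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Ha}{\mathcal{H}}
\newcommand{\Sq}{\mathcal{S}}
\newcommand{\Dg}{\mathcal{D}}
\newcommand{\En}{\mathcal{I}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\Yc}{\overline{Y}}

\begin{document}

\title{Boundaries of metric Jordan domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

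\begin{abstract}
We determine which metric circles bound a metric disk of finite area. Cut a metric circle $\Gamma$ into two arcs, cut each of these in two, and so on. Let $\Sq(\Gamma)$ be the infimum, over all such subdivisions, of the sum of the squared distances between the ends of the arcs. We prove that $\Gamma$ bounds a metric Jordan domain if and only if $\Ha^{2}(\Gamma)+\Sq(\Gamma)$ is finite. This number is comparable to the infimum of the areas of such domains, and the closure of the domain can always be chosen to be a $1$-quasiconformal image of the closed unit disk.

In every proper geodesic space with a quadratic isoperimetric inequality, $\Sq(\Gamma)$ decides the solvability of Plateau's problem and gives the least area up to a constant. For curves of bounded turning the criterion reduces to an integral of covering numbers. We answer a question and a problem of Ntalampekos and Romney in the negative. We also prove that quadratic area growth forces a quasicircle boundary to be planar, which answers a question of Ikonen.
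\end{abstract}

\maketitle

\section{Introduction}

A \emph{metric circle} is a metric space $(\Gamma,d)$ homeomorphic to the unit circle $\T$. Following \cite{Iko}, we call a metric space $Y$ a \emph{metric Jordan domain} if its completion $\Yc$ has finite Hausdorff $2$-measure and some homeomorphism of $\Yc$ onto the closed unit disk $\Dc$ takes $Y$ onto $\D$. Then $\partial Y=\Yc\setminus Y$ is a metric circle. We say that $\Gamma$ \emph{bounds} $Y$ if $\Gamma$ is isometric to $\partial Y$.

A homeomorphism is \emph{$K$-quasiconformal} if it changes the modulus of every path family by a factor of at most $K$. A metric Jordan domain is \emph{quasiconformal} if it is a quasiconformal image of $\D$.

The parametrization of these domains is well understood. Rajala \cite{Raj} characterized the quasiconformal ones, and all of them have weakly quasiconformal parametrizations \cite{NR}; see also \cite{MeiW}. Much less is known about the curves that occur as their boundaries. Restrictions were found in \cite{MerW,Iko} under additional geometric assumptions. In general, Ntalampekos and Romney \cite[Section 1.5]{NR} posed the problem of showing that $\Ha^{2}(\Gamma)<\infty$ is the only restriction. There is exactly one further restriction, and we identify it.

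\subsection{The boundary problem}
A \emph{subdivision} of $\Gamma$ is a family $\J=\bigcup_{k\geq1}\J_{k}$ of closed arcs obtained as follows. Two distinct points cut $\Gamma$ into the two arcs of $\J_{1}$. Each $J\in\J_{k}$ is cut at an interior point into two \emph{children} $J',J''\in\J_{k+1}$. We require that $\max_{J\in\J_{k}}\diam J\to0$. The \emph{chord} $c_{J}$ is the distance between the ends of $J$, and we set
\[
    \Sq(\Gamma)=\inf_{\J}\sum_{J\in\J}c_{J}^{2}.
\]

\begin{thm}\label{thm:main}
The following are equivalent for a metric circle $\Gamma$.
\begin{enumerate}[label=(\alph*)]
    \item $\Gamma$ bounds a metric Jordan domain.
    \item $\Gamma$ bounds a metric Jordan domain $Y$ for which there is a $1$-quasiconformal homeomorphism $\Dc\to\Yc$.
    \item $\Ha^{2}(\Gamma)<\infty$ and $\Sq(\Gamma)<\infty$.
\end{enumerate}
Moreover, the infimum of $\Ha^{2}(\Yc)$ over the domains in (a), or over those in (b), is comparable to $\Ha^{2}(\Gamma)+\Sq(\Gamma)$ with absolute constants.
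\end{thm}

Thus, while length is a supremum of sums of chords, filling area is comparable to an infimum of sums of squared chords. The chords cannot be replaced by diameters, as a long thin rectangle shows. The term $\Ha^{2}(\Gamma)$ can be positive, as it is for a planar Jordan curve of positive area.

A metric Jordan domain need not be quasiconformal, and the closure of a quasiconformal one need not be a quasiconformal image of $\Dc$ \cite[Section 1.1]{Iko}. By the equivalence of (a) and (b), neither failure can be detected from the boundary.

A \emph{parametrization} of $\Gamma$ is a continuous surjection $g\colon\T\to\Gamma$ with connected fibers. Its \emph{Douglas integral} is
\[
    \Dg(g)=\int_{\T}\int_{\T}\frac{d(g(x),g(y))^{2}}{|x-y|^{2}}\,|dx|\,|dy|.
\]
By Ikonen's Carath\'eodory theorem \cite[Theorem 1.1]{Iko}, a quasiconformal map of $\D$ onto a metric Jordan domain extends continuously to $\Dc$, and its \emph{boundary map} is a parametrization of $\partial Y$. We describe all maps that arise in this way.

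\begin{thm}\label{thm:maps}
Let $\Ha^{2}(\Gamma)<\infty$ and let $g$ be a parametrization of $\Gamma$. Then $g$ is the boundary map of a quasiconformal map of $\D$ onto some metric Jordan domain bounded by $\Gamma$ if and only if $\Dg(g)<\infty$. Moreover, for every metric circle, $\inf_{g}\Dg(g)$ is comparable to $\Sq(\Gamma)$ with absolute constants.
\end{thm}

These results have a classical model. Douglas \cite{Dou} proved that the least area of a disk spanning a Jordan curve in $\R^{n}$ equals $\inf_{g}\Dg(g)/(4\pi)$. The relation of $\Dg$ to Sobolev traces and to dyadic sums belongs to standard trace theory; see \cite{Chi} for metric targets and \cite{KSW} for dyadic norms. We prove the versions we need in Section~\ref{sec:douglas}.

The main construction is the proof of (c)$\Rightarrow$(b). We must prevent paths from running along the boundary at no cost. We do so by giving the two children of each arc harmonic measures proportional to their chords.

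\subsection{Plateau's problem}
For a Jordan curve $\Gamma$ in a complete metric space $X$, let $\Lambda(\Gamma,X)$ be the class of maps in $W^{1,2}(\D,X)$ whose trace is a parametrization of $\Gamma$. Lytchak and Wenger \cite[Theorem 1.1]{LW} proved that if $X$ is proper and this class is nonempty, then it contains a map of least area. We decide when the class is nonempty.

The space $X$ has a \emph{quadratic isoperimetric inequality} with constant $\kappa$ if every Lipschitz loop of length $\ell$ is the trace of a map in $W^{1,2}(\D,X)$ of area at most $\kappa\ell^{2}$. Examples include Banach spaces, complete $\mathrm{CAT}(0)$ spaces and the higher Heisenberg groups; see \cite{LWY}.

\begin{thm}\label{thm:plateau}
Let $\Gamma$ be a Jordan curve in a proper geodesic space $X$ with a quadratic isoperimetric inequality. Then $\Lambda(\Gamma,X)\neq\emptyset$ if and only if $\Sq(\Gamma)<\infty$, and in that case
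\[
    C^{-1}\Sq(\Gamma)\leq\min_{u\in\Lambda(\Gamma,X)}\Area(u)\leq C(\kappa)\,\Sq(\Gamma).
\]
The lower bound holds, with an absolute constant, for every $u\in\Lambda(\Gamma,X)$ in every complete metric space $X$.
\end{thm}

So in these spaces the least area depends, up to a constant, only on the metric of the curve. We say that \emph{Plateau's problem for $\Gamma$ has a solution} if some $u\in\Lambda(\Gamma,X)$ has least area among all choices of $u$ and of a complete space $X\supset\Gamma$. This was known for rectifiable curves \cite[Corollary 1.5]{LW} and for boundaries of metric Jordan domains \cite[Section 1.5]{NR}.

\begin{cor}\label{cor:absolute}
Plateau's problem for a metric circle $\Gamma$ has a solution if and only if $\Sq(\Gamma)<\infty$.
\end{cor}

\subsection{Quasicircles}
For curves of bounded turning the criterion involves no infimum, and the topology of the filling is irrelevant. A compact metric space $Z\supset\Gamma$ \emph{spans} $\Gamma$ if no continuous map $Z\to\T$ has degree $\pm1$ on $\Gamma$. Every compact surface with boundary $\Gamma$ spans $\Gamma$, whatever its genus or orientability. Let $N(t)$ be the least number of sets of diameter at most $t$ that cover $\Gamma$, and put
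\[
    \En(\Gamma)=\int_{0}^{\diam\Gamma}N(t)\,t\,dt.
\]

\begin{thm}\label{thm:entropy}
Suppose that $\Gamma$ has $\lambda$-bounded turning. Then
\[
    (C\lambda)^{-1}\En(\Gamma)\leq\Sq(\Gamma)\leq C\lambda^{2}\En(\Gamma),
\]
and $\Ha^{2}(Z)\geq(C\lambda)^{-1}\En(\Gamma)$ whenever $Z$ spans $\Gamma$. In particular, $\Gamma$ is spanned by a space of finite area if and only if it bounds a metric Jordan domain, and this happens if and only if $\En(\Gamma)<\infty$.
\end{thm}

Finiteness of $\En(\Gamma)$ is the $2$-summability condition of Harrison and Norton \cite{HN}, who used summability as a sufficient condition for the Gauss--Green theorem in $\R^{n}$.

As an example, let $0\leq a\leq3/2$ and let $\Gamma_{a}$ be $\T$ with the metric $\omega(|x-y|)$, where $\omega(s)^{2}=s\,(\log(10/s))^{-a}$. This is a metric because $\omega$ increases and $\omega(s)/s$ decreases on $(0,2]$. Each $\Gamma_{a}$ has $1$-bounded turning, and $N(\omega(s))$ is comparable to $1/s$. Hence $\Ha^{2}(\Gamma_{a})$ is finite, and it is zero for $a>0$, while $\En(\Gamma_{a})<\infty$ exactly when $a>1$.

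For $a\leq1$, therefore, $\Gamma_{a}$ bounds no disk of finite area and its Plateau problem has no solution. This gives a negative answer to the problem from \cite[Section 1.5]{NR} mentioned above. It also answers negatively the question, asked in the same place, whether Plateau's problem has a solution whenever $\Ha^{2}(\Gamma)<\infty$.

Finally we consider the area growth condition
\begin{equation}\label{eq:growth}
    \Ha^{2}(\overline{B}_{Z}(y,r))\leq C_{U}r^{2}
    \qquad\text{for all }y\in\Gamma\text{ and }0<r<\diam\Gamma.
\end{equation}
Ikonen \cite[Proposition 1.4]{Iko} proved that if a quasicircle bounds a quasiconformal Jordan domain whose closure satisfies \eqref{eq:growth}, then its Assouad dimension is at most $2$. He left open whether the quasicircle must be \emph{planar}, meaning that it has a bi-Lipschitz embedding into $\R^{2}$. Planarity was known under additional assumptions of annular connectivity and lower area bounds \cite[Theorem 1.5]{Iko}, \cite[Theorems 8.1 and 8.2]{MerW}. Neither these assumptions nor quasiconformality are needed.

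\begin{thm}\label{thm:planar}
The following are equivalent for a metric circle $\Gamma$ with $\lambda$-bounded turning.
\begin{enumerate}[label=(\alph*)]
    \item $\Gamma$ is spanned by a space $Z$ satisfying \eqref{eq:growth}.
    \item $\Gamma$ bounds a quasiconformal Jordan domain whose closure satisfies \eqref{eq:growth}.
    \item $\Gamma$ is a planar quasicircle.
\end{enumerate}
Under (a), the Assouad dimension of $\Gamma$ is at most $2-(1+C\lambda C_{U})^{-1}$.
\end{thm}

\subsection{Outline}
Section~\ref{sec:prelim} lists the results that we quote. Section~\ref{sec:douglas} compares Douglas integrals, dyadic sums and energies. Theorems~\ref{thm:main} and \ref{thm:maps} are proved in Section~\ref{sec:domains}. Section~\ref{sec:plateau} treats Plateau's problem, and Section~\ref{sec:circles} treats curves of bounded turning. Section~\ref{sec:remarks} describes what remains open.

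\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}
The letter $C$ denotes an absolute constant that may change between occurrences. We write $|W|$ for the Lebesgue measure of $W\subset\R^{2}$. Hausdorff measures are normalized to agree with Lebesgue measure in Euclidean space. When convenient, we regard $\Gamma$ as a subset of the Banach space of continuous functions on $\Gamma$, by the isometric embedding $y\mapsto d(y,\cdot)$.

The parametrizations of $\Gamma$ are exactly the uniform limits of homeomorphisms $\T\to\Gamma$. After a suitable identification of $\Gamma$ with $\T$, a parametrization has the form $e^{i\theta}\mapsto e^{iG(\theta)}$, where $G$ is continuous and nondecreasing and $G(\theta+2\pi)=G(\theta)+2\pi$. We call $G$ a \emph{lift}.

If $f$ is a real $1$-Lipschitz function on a compact metric space and $U$ is a Borel set, the coarea inequality \cite[2.10.25]{Fed} states that
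\begin{equation}\label{eq:coarea}
    \int^{*}_{\R}\Ha^{1}(U\cap f^{-1}(t))\,dt\leq\frac{4}{\pi}\Ha^{2}(U).
\end{equation}

\subsection{Sobolev maps}
Let $X$ be complete. A measurable, essentially separably valued map $u\colon\D\to X$ belongs to $W^{1,2}(\D,X)$ if there is $\rho\in L^{2}(\D)$ such that, for every $1$-Lipschitz $f\colon X\to\R$, we have $f\circ u\in W^{1,2}(\D)$ and $|\nabla(f\circ u)|\leq\rho$ almost everywhere. The \emph{energy} $E(u)$ is the infimum of $\int\rho^{2}$ over such $\rho$. If $u$ has trace $g$, then $f\circ u$ has trace $f\circ g$. The parametrized Hausdorff area satisfies $\Area(u)\leq E(u)$, and it does not increase under postcomposition with $1$-Lipschitz maps. See \cite{LW,LWY} for these notions.

\begin{thm}[Fitzi--Wenger \cite{FW}]\label{thm:morrey}
For every $u\in W^{1,2}(\D,X)$ and $\epsilon>0$ there is a diffeomorphism $\psi$ of $\Dc$ such that $E(u\circ\psi)\leq\frac{4}{\pi}\Area(u)+\epsilon$.
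\end{thm}

We say that $X$ has \emph{$A$-controlled fillings} if every $L$-Lipschitz loop $\T\to X$ has a continuous extension $v\colon\Dc\to X$ in $W^{1,2}(\D,X)$ with $E(v)\leq A^{2}L^{2}$ and $\diam v(\Dc)\leq AL$.

\begin{thm}[Lytchak--Wenger--Young]\label{thm:LWY}
A proper geodesic space with a quadratic isoperimetric inequality has $A$-controlled fillings, where $A$ depends only on $\kappa$.
\end{thm}

Indeed, \cite[Theorem 3.4]{LWY} gives a filling in $W^{1,p}$ whose $p$-energy is at most $(C(\kappa)L)^{p}$, where $p=p(\kappa)>2$. The inequalities of H\"older and Morrey then give the two bounds.

\subsection{Quasiconformal maps}
The \emph{modulus} $\Mod\mathcal{F}$ of a path family $\mathcal{F}$ is the infimum of $\int\sigma^{2}\,d\Ha^{2}$ over all \emph{admissible} functions $\sigma$. These are the Borel functions with values in $[0,\infty]$ whose integral over each rectifiable path of $\mathcal{F}$ is at least $1$.

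The next statement is \cite[Theorem 1.2]{NR}, in the analytic form explained after that theorem.

\begin{thm}[Ntalampekos--Romney]\label{thm:NR}
For every metric Jordan domain $Y$ there is a uniform limit of homeomorphisms $h\colon\Dc\to\Yc$ such that $h\in W^{1,2}(\D,\Yc)$ and $E(h)\leq\frac{4}{\pi}\Ha^{2}(\Yc)$.
\end{thm}

We also use \cite[Theorem 1.1 and Proposition 1.2]{Iko}. The energy bound below comes from \cite[Theorem 1.1]{Wil}.

\begin{thm}[Ikonen]\label{thm:ikonen}
Let $\phi\colon\D\to Y$ be a $K$-quasiconformal map onto a metric Jordan domain.
\begin{enumerate}[label=(\roman*)]
    \item We have $E(\phi)\leq K\Ha^{2}(Y)$, and $\phi$ has a continuous extension $\Phi\colon\Dc\to\Yc$ whose restriction to $\T$ is a parametrization of $\partial Y$.
    \item Suppose that for all $y\in\partial Y$ and $R>0$, the modulus of the paths in $\Yc$ joining $\overline{B}(y,r)$ to $\Yc\setminus B(y,R)$ tends to $0$ as $r\to0$. Then $\Phi$ is a $K$-quasiconformal homeomorphism.
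\end{enumerate}
\end{thm}

\subsection{Quasicircles}
A metric circle has \emph{$\lambda$-bounded turning}, where $\lambda\geq1$, if any two points $a,b$ are the ends of an arc of diameter at most $\lambda d(a,b)$. Its \emph{Assouad dimension} is the infimum of those $\alpha$ for which, for some constant $A$ and all $0<t\leq r$, every ball of radius $r$ can be covered by $A(r/t)^{\alpha}$ balls of radius $t$.

The \emph{quasicircles}, that is, the quasisymmetric images of $\T$, are the metric circles of bounded turning and finite Assouad dimension \cite{TV}. A quasicircle is planar if and only if its Assouad dimension is less than $2$ \cite{HM}.

\section{The Douglas integral}\label{sec:douglas}

The \emph{dyadic arcs} of generation $k\geq1$ are the closed arcs into which the $2^{k}$-th roots of unity cut $\T$. For a continuous loop $g\colon\T\to X$ and a dyadic arc $I$, let $c_{I}$ be the distance between the values of $g$ at the ends of $I$. Put $\Sq(g)=\sum_{I}c_{I}^{2}$, the sum being over all generations.

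We first prove the following estimate, which is the source of our lower bounds for the area of disks. A converse is given in Lemma~\ref{lemm:extension}.

\begin{prop}\label{prop:lower}
If $u\in\Lambda(\Gamma,X)$ has trace $g$, then $\Sq(\Gamma)\leq6\Dg(g)\leq24\pi^{2}E(u)$.
\end{prop}

The proposition follows by combining the next three lemmas.

\begin{lemm}\label{lemm:trace}
If $u\in W^{1,2}(\D,X)$ has a continuous trace $g$, then $\Dg(g)\leq4\pi^{2}E(u)$.
\end{lemm}

\begin{proof}
Let $\nu$ be the measure $|x-y|^{-2}|dx||dy|$. For a Borel function $\rho\geq0$ on $\D$, let $T\rho(x,y)$ be its integral, with respect to Euclidean length, over the hyperbolic geodesic with ends $x,y\in\T$. We claim that
\begin{equation}\label{eq:hardy}
    \|T\rho\|_{L^{2}(\nu)}\leq2\pi\|\rho\|_{L^{2}(\D)}.
\end{equation}
Both sides are M\"obius invariant when $\rho$ is transformed as a length density, so we may work in the upper half-plane. Writing $\{x,y\}=\{b-r,b+r\}$, we get
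\[
    \|T\rho\|_{L^{2}(\nu)}^{2}=\int_{\R}\int_{0}^{\infty}\Big(\int_{0}^{\pi}\rho(b+re^{i\theta})\,d\theta\Big)^{2}dr\,db.
\]
For fixed $\theta$, the map $(b,r)\mapsto b+re^{i\theta}$ has Jacobian $\sin\theta$. Since $\int_{0}^{\pi}(\sin\theta)^{-1/2}d\theta\leq2\pi$, Minkowski's inequality gives \eqref{eq:hardy}.

For smooth functions $w$ on $\Dc$ we have $|w(x)-w(y)|\leq T|\nabla w|(x,y)$. By smooth approximation and \eqref{eq:hardy}, the trace of any $w\in W^{1,2}(\D)$ satisfies this inequality for almost every $(x,y)$. Apply it to the functions $w_{j}=d(p_{j},u(\cdot))$, where $(p_{j})$ is a dense sequence in $g(\T)$, and take the supremum over $j$. We obtain $d(g(x),g(y))\leq T\rho(x,y)$ almost everywhere, for each $\rho$ in the definition of $E(u)$. Now use \eqref{eq:hardy}.
\end{proof}

\begin{lemm}\label{lemm:rotation}
For every continuous loop $g$ there is a rotation $R$ with $\Sq(g\circ R)\leq6\Dg(g)$.
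\end{lemm}

\begin{proof}
Let $F(s)=\int_{0}^{2\pi}d(g(e^{i(\theta+s)}),g(e^{i\theta}))^{2}\,d\theta$. Then $\int_{0}^{2\pi}F(t)t^{-2}\,dt\leq\Dg(g)$. Averaging the inequality $F(s)\leq2F(t)+2F(s-t)$ over $t\in[s/3,2s/3]$ gives
\[
    \frac{F(s)}{s}\leq\frac{12}{s^{2}}\int_{s/3}^{2s/3}F(t)\,dt\leq6\int_{s/3}^{2s/3}\frac{F(t)}{t^{2}}\,dt.
\]
The mean of $\Sq(g\circ R)$ over all rotations is $\sum_{k\geq1}F(s_{k})/s_{k}$, where $s_{k}=2\pi2^{-k}$. The intervals $[s_{k}/3,2s_{k}/3]$ do not overlap, so this mean is at most $6\Dg(g)$.
\end{proof}

\begin{lemm}\label{lemm:pruning}
For every metric circle, $\Sq(\Gamma)$ is the infimum of $\Sq(g)$ over its parametrizations.
\end{lemm}

\begin{proof}
The ends of the arcs of a subdivision are dense in $\Gamma$. Hence the subdivision is the image of the family of dyadic arcs under a homeomorphism. This shows that $\inf_{g}\Sq(g)\leq\Sq(\Gamma)$.

Conversely, let $g$ be a parametrization with lift $G$. Consider the set of nondegenerate intervals of the form $G(I)$, where $I$ is $[0,2\pi]$ or a dyadic subinterval of it. Fix a member $V$ of this set. The dyadic intervals $I$ with $G(I)=V$ are nested, and by uniform continuity there is a smallest one. Its two halves are mapped onto proper subintervals of $V$, which are therefore both nondegenerate. We call them the children of $V$.

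The descendants of $G([0,2\pi])$ correspond to arcs of $\Gamma$. Those of depth $k$ are images of dyadic arcs of generation at least $k$, so their diameters tend to zero uniformly. Thus they form a subdivision. Distinct arcs of this subdivision are images of distinct dyadic arcs, with the same chords. Hence $\Sq(\Gamma)\leq\Sq(g)$.
\end{proof}

We call a continuous map $u$ on $\Dc$ \emph{$M$-tame} if $\D$ has a locally finite cover by compact sets $W\subset\D$ of positive area such that $u$ is $L_{W}$-Lipschitz on $W$ and $\sum_{W}L_{W}^{2}|W|\leq M<\infty$. Such a map has energy at most $M$. The next lemma is a Whitney extension.

\begin{lemm}\label{lemm:extension}
Let $g\colon\T\to X$ be continuous with $\Sq(g)<\infty$.
\begin{enumerate}[label=(\roman*)]
    \item If $X$ is complete and geodesic and has $A$-controlled fillings, then $g$ has a continuous extension $u\in W^{1,2}(\D,X)$ with $E(u)\leq CA^{2}\Sq(g)$.
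    \item If $X$ is a Banach space, then $g$ has a $C\Sq(g)$-tame extension.
\end{enumerate}
\end{lemm}

\begin{proof}
Let $r_{k}=1-2^{-k}$. Tile $\D$ by the disk $\{|z|\leq r_{1}\}$ and the boxes
\[
    W_{I}=\{rx:x\in I,\ r_{k}\leq r\leq r_{k+1}\},
\]
where $I$ is a dyadic arc of generation $k$. If $x$ is an end of such an arc, set $u(rx)=g(x)$ for $r_{k}\leq r\leq1$. On the arc $r_{k}I$, let $u$ be a constant speed geodesic between the values at its ends. This defines $u$ on the boundary of every tile.

Let $\ell_{I}$ be the sum of the chords of $I$ and of its two halves. A dilation by $2^{k}$ followed by a $C$-bi-Lipschitz map takes $W_{I}$ onto $\Dc$ and turns $u|_{\partial W_{I}}$ into a $C\ell_{I}$-Lipschitz loop. We fill this loop. The resulting map on $W_{I}$ has energy at most $CA^{2}\ell_{I}^{2}$, and its image has diameter at most $CA\ell_{I}$. We treat the central disk in the same way, using the chord of the first generation.

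The pieces glue to a continuous, locally Sobolev map on $\D$. Since $\sum_{I}\ell_{I}^{2}\leq6\Sq(g)$, its energy is at most $CA^{2}\Sq(g)$. The set $u(W_{I})$ meets $g(I)$, and $\ell_{I}\to0$ uniformly as $k\to\infty$. Hence $u$ extends continuously by $g$. This proves (i).

In a Banach space we fill each loop by coning to one of its points. Then $u$ is $C2^{k}\ell_{I}$-Lipschitz on $W_{I}$. As $|W_{I}|\leq C4^{-k}$, this proves (ii).
\end{proof}

\section{Construction of Jordan domains}\label{sec:domains}

\subsection{Proof of Theorem~\ref{thm:maps}}
We first turn a tame extension, which need not be injective, into a metric disk with exactly the prescribed boundary. Conformal densities were used to produce quasicircle boundaries in \cite{BHR}.

\begin{lemm}\label{lemm:realization}
Let $\Gamma$ be a Jordan curve in a Banach space, and let $u$ be an $M$-tame extension of a parametrization $g$ of $\Gamma$. Put $c=\sqrt{M}$, which is positive. There exist a smooth function $\rho\geq c$ on $\D$, a compact metric space $\Yc=Y\sqcup\Gamma$ containing $\Gamma$ isometrically, and a continuous extension $\Phi\colon\Dc\to\Yc$ of $g$, with the following properties.
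\begin{enumerate}[label=(\roman*)]
    \item The pair $(\Yc,Y)$ is homeomorphic to $(\Dc,\D)$.
    \item The restriction $\phi=\Phi|_{\D}$ is a homeomorphism onto $Y$ and a local isometry for the Riemannian metric $\rho|dz|$. In particular, it is $1$-quasiconformal.
    \item $\Ha^{2}(Y)\leq CM$.
    \item The distance between $\Phi(z)$ and $\Phi(w)$ is at least $\|u(z)-u(w)\|+c\,\big||z|-|w|\big|$.
\end{enumerate}
\end{lemm}

\begin{proof}
For each set $W$ of the cover, choose a smooth $\chi_{W}\geq0$ with compact support in $\D$ such that $\chi_{W}=1$ on $W$ and $\int\chi_{W}\leq2|W|$. We choose the supports to be locally finite. Define $\rho>0$ by
\[
    \rho^{2}=2c^{2}+2\sum_{W}L_{W}^{2}\chi_{W}.
\]
Then $\int\rho^{2}\leq CM$, and $\rho\geq c+L_{W}$ on $W$. Let $d_{\rho}$ be the length metric of $\rho|dz|$ on $\D$. Extend it to $\Dc$ by declaring each point of $\T$ to be at infinite distance from all other points. With $\tau(z)=c(1-|z|)$, integration along paths gives
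\begin{equation}\label{eq:dominate}
    \|u(z)-u(w)\|+|\tau(z)-\tau(w)|\leq d_{\rho}(z,w).
\end{equation}
Define
\[
    \beta(z,w)=\|u(z)-u(w)\|+\tau(z)+\tau(w),
    \qquad
    \delta=\min\{d_{\rho},\beta\}.
\]
Both $d_{\rho}$ and $\beta$ satisfy the triangle inequality, and \eqref{eq:dominate} gives $\beta(z,w)\leq d_{\rho}(z,v)+\beta(v,w)$. Hence $\delta$ is a pseudometric on $\Dc$. On $\T$ it equals $d(g(z),g(w))$. Two distinct points have distance zero exactly when they lie in the same fiber of $g$.

Let $\Phi\colon\Dc\to\Yc$ be the projection onto the metric quotient, and put $Y=\Phi(\D)$. We identify $\Phi(\T)$ with $\Gamma$. Property (iv) follows from \eqref{eq:dominate}. Since $\tau>0$ on $\D$, we have $\delta=d_{\rho}$ near each point of $\D$. Also $\beta(z,x)\to0$ as $z\to x\in\T$. So $\Phi$ is continuous, and $\Yc$ is the topological quotient of $\Dc$ by the fibers of $g$.

Let $G$ be a lift of $g$. The map $re^{i\theta}\mapsto re^{i((1-r)\theta+rG(\theta))}$ is a continuous surjection of $\Dc$ onto itself with the same fibers as $\Phi$. This proves (i) and (ii). Finally, $\Ha^{2}(Y)=\int\rho^{2}$, which gives (iii).
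\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:maps}]
A boundary map has finite Douglas integral by Theorem~\ref{thm:ikonen}(i) and Lemma~\ref{lemm:trace}. Conversely, let $\Dg(g)<\infty$. By Lemmas~\ref{lemm:rotation} and \ref{lemm:extension}(ii), some $g\circ R$ has a $C\Dg(g)$-tame extension, and hence so does $g$. Lemma~\ref{lemm:realization} gives the required domain and map, since $\Ha^{2}(\Yc)=\Ha^{2}(Y)+\Ha^{2}(\Gamma)<\infty$.

For any parametrization $g$ of any metric circle, Lemmas~\ref{lemm:rotation} and \ref{lemm:pruning} give $\Sq(\Gamma)\leq6\Dg(g)$. Lemmas~\ref{lemm:extension}(ii) and \ref{lemm:trace} give $\Dg(g)\leq C\Sq(g)$. Taking infima and using Lemma~\ref{lemm:pruning} proves the last claim.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}
Lemma~\ref{lemm:realization} gives no control over paths that meet the boundary infinitely often. To obtain quasiconformality on the closed disk, we choose $g$ and $u$ more carefully.

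\begin{prop}\label{prop:closed}
Suppose that $\Ha^{2}(\Gamma)<\infty$, and let $\J$ be a subdivision with $S=\sum_{J}c_{J}^{2}<\infty$. Then $\Gamma$ bounds a metric Jordan domain $Y$ with $\Ha^{2}(Y)\leq CS$ for which there is a $1$-quasiconformal homeomorphism $\Dc\to\Yc$.
\end{prop}

\begin{proof}[Proof of Theorem~\ref{thm:main} assuming Proposition~\ref{prop:closed}]
Suppose that $\Gamma$ bounds $Y$. The map $h$ of Theorem~\ref{thm:NR} belongs to $\Lambda(\Gamma,\Yc)$, so Proposition~\ref{prop:lower} gives $\Sq(\Gamma)\leq96\pi\Ha^{2}(\Yc)$. Also $\Ha^{2}(\Gamma)\leq\Ha^{2}(\Yc)$. This proves (a)$\Rightarrow$(c) and the lower bound for the area. Proposition~\ref{prop:closed} proves (c)$\Rightarrow$(b) and the upper bound. The implication (b)$\Rightarrow$(a) is trivial.
\end{proof}

For the rest of the section we fix $\Gamma$ and $\J$ as in Proposition~\ref{prop:closed}. Assign the mass $m_{J}=\pi$ to both arcs of $\J_{1}$. Divide the mass of each arc between its children in proportion to their chords:
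\[
    m_{J'}=\frac{c_{J'}}{c_{J'}+c_{J''}}\,m_{J},
    \qquad
    m_{J''}=\frac{c_{J''}}{c_{J'}+c_{J''}}\,m_{J}.
\]
Define the \emph{speed} $v_{J}=c_{J}/m_{J}$, and let $v_{0}>0$ be the common speed of the two arcs of $\J_{1}$. By the triangle inequality,
\begin{equation}\label{eq:speed}
    v_{J'}=v_{J''}=\frac{c_{J'}+c_{J''}}{m_{J}}\geq v_{J}\geq v_{0}.
\end{equation}
In particular, $m_{J}\leq c_{J}/v_{0}$, so $\max_{J\in\J_{k}}m_{J}\to0$.

We use the coordinates $z=e^{-t+ix}$, where $x\in\R/2\pi\Z$ and $t\geq0$. They are $C$-bi-Lipschitz on the annulus $\{0\leq t\leq\pi\}$. Subdivide $\R/2\pi\Z$ into intervals $I_{J}$ of length $m_{J}$, arranged in the same way as the arcs $J$. The ends of the intervals and the ends of the arcs are both dense, so there is a homeomorphism $g\colon\T\to\Gamma$ with $g(I_{J})=J$ for all $J$.

Regard $\Gamma$ as a subset of a Banach space. Let $g_{k}$ be the map that is affine on each $I_{J}$, $J\in\J_{k}$, and agrees with $g$ at the ends of these intervals. It has speed $v_{J}$ on $I_{J}$, and $g_{k}\to g$ uniformly. For $J\in\J_{k}$, let $h_{J}$ equal $g_{k+1}-g_{k}$ on $I_{J}$ and zero elsewhere.

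\begin{lemm}\label{lemm:pinned}
The map $g$ has a $CS$-tame extension $u$ such that, for every $J\in\J$,
\begin{equation}\label{eq:pinned}
    u(x,t)=g(x)\quad\text{if $x$ is an end of $I_{J}$ and $0\leq t\leq m_{J}$.}
\end{equation}
\end{lemm}

\begin{proof}
Let $J\in\J_{k}$, and write $I_{J}=[a,b]$ and $I_{J'}=[a,p]$. The norm of $h_{J}$ is largest at $p$, and
\[
    \|h_{J}(p)\|=\Big\|g(p)-g(a)-\frac{c_{J'}}{c_{J'}+c_{J''}}\big(g(b)-g(a)\big)\Big\|\leq2c_{J'}.
\]
The same bound holds with $J''$ in place of $J'$. Therefore
\begin{equation}\label{eq:tent}
    \sup\|h_{J}\|\leq2v_{J'}\min\{m_{J'},m_{J''}\}.
\end{equation}

Let $Q_{J}=I_{J}\times[0,m_{J}]$, and let $W_{J}$ be the closure of $Q_{J}\setminus(Q_{J'}\cup Q_{J''})$. In the coordinates $(x,t)$, its area is $m_{J}^{2}-m_{J'}^{2}-m_{J''}^{2}=2m_{J'}m_{J''}$. The sets $W_{J}$ form a locally finite cover of $\{0<t\leq\pi\}$.

Let $\psi_{J}(t)$ equal $1$ for $t\leq\max\{m_{J'},m_{J''}\}$ and then decrease affinely to $0$ at $t=m_{J}$. On $W_{J}$ define
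\[
    u(x,t)=g_{k}(x)+\psi_{J}(t)h_{J}(x).
\]
This expression equals $g_{k}(x)$ on the top side of $Q_{J}$, equals $g(x)$ on its vertical sides, and equals $g_{k+1}(x)$ where $W_{J}$ meets $Q_{J'}\cup Q_{J''}$. Hence the definitions agree on overlaps, and \eqref{eq:pinned} holds.

On $W_{J}$, the value $u(x,t)$ is a convex combination of $g_{k}(x)$ and $g_{k+1}(x)$. The sets $W_{J}$ of the first $k$ generations stay away from $\{t=0\}$. It follows that $u(x,t)\to g(x)$ uniformly as $t\to0$.

By \eqref{eq:speed}, the expression defining $u$ on $W_{J}$ is $v_{J'}$-Lipschitz in $x$ on all of $Q_{J}$. By \eqref{eq:tent}, it is $2v_{J'}$-Lipschitz in $t$. Moreover,
\[
    \sum_{J}(3v_{J'})^{2}\cdot2m_{J'}m_{J''}=18\sum_{J}c_{J'}c_{J''}\leq9S.
\]
On the circle $t=\pi$ we have $u=g_{1}$. We extend $u$ to the remaining disk by coning, with Lipschitz constant $Cv_{0}\leq C\sqrt{S}$.
\end{proof}

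Apply Lemma~\ref{lemm:realization} to this map $u$. We obtain a metric Jordan domain $Y$ with $\Ha^{2}(Y)\leq CS$, and $\Phi\colon\Dc\to\Yc$ is a homeomorphism because $g$ is.

Let $\Omega\subset\Gamma$ consist of the ends of the arcs of $\J$, together with the points $y$ for which $\sup\{v_{J}:y\in J\}<\infty$. This is a Borel set. We show that it is negligible, and that it is the only place where a path can move along $\T$ with positive speed.

\begin{lemm}\label{lemm:null}
$\Ha^{2}(\Omega)=0$.
\end{lemm}

\begin{proof}
For an integer $n\geq v_{0}$, let $\Omega_{n}$ be the set of points $y$ that are not ends of arcs and satisfy $v_{J}\leq n$ for all $J\ni y$. Let $f_{k}=g_{1}+\sum h_{J}$, where the sum is over those $J$ of generation less than $k$ whose children have speed at most $n$. By \eqref{eq:speed}, this family contains all ancestors of each of its members. Hence $f_{k}$ is the piecewise affine interpolation of $g$ over a partition into intervals $I_{J}$ with $v_{J}\leq n$. So $f_{k}$ is $n$-Lipschitz in the coordinate $x$.

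On $g^{-1}(\Omega_{n})$ we have $f_{k}=g_{k}\to g$. Thus $g$ is $n$-Lipschitz on this set, and $\Ha^{1}(\Omega_{n})<\infty$. The set $\Omega$ is the union of the sets $\Omega_{n}$ and a countable set.
\end{proof}

\begin{lemm}\label{lemm:paths}
Let $\gamma$ be a rectifiable path in $\Yc$, parametrized by arc length, and let $\eta=\Phi^{-1}\circ\gamma$. Then $\eta$ is Lipschitz, and $\eta'(s)=0$ for almost every $s$ with $\gamma(s)\in\Gamma\setminus\Omega$.
\end{lemm}

\begin{proof}
In this proof $K$ denotes constants that depend only on $c$ and $v_{0}$. On parameter intervals where $\eta$ stays in $\D$, it is $c^{-1}$-Lipschitz, since $\rho\geq c$. After cutting the parameter interval into finitely many pieces, we may therefore assume that $\eta$ stays in $\{t\leq\pi\}$. Write $\eta(s)=(x(s),t(s))$, with $x$ continuous and real valued. By Lemma~\ref{lemm:realization}(iv), the map $u\circ\eta$ is $1$-Lipschitz and the function $t$ is $K$-Lipschitz.

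We show that $x$ is $K$-Lipschitz. Let $s_{1}<s_{2}$. By symmetry we may assume $x(s_{1})<x(s_{2})$. Suppose that $[a,b]\subset[x(s_{1}),x(s_{2})]$ is a lift of some $I_{J}$. Let $s_{a}<s_{b}$ be the first times in $[s_{1},s_{2}]$ at which $x$ takes the values $a$ and $b$. We claim that
\begin{equation}\label{eq:crossing}
    m_{J}\leq K(s_{b}-s_{a}).
\end{equation}
There are three cases. If $t>0$ on $[s_{a},s_{b}]$, then $\eta$ is $c^{-1}$-Lipschitz there, and \eqref{eq:crossing} follows. If $t$ vanishes somewhere on $[s_{a},s_{b}]$ and exceeds $m_{J}$ at $s_{a}$ or $s_{b}$, then \eqref{eq:crossing} follows from the Lipschitz bound for $t$. In the remaining case $t(s_{a}),t(s_{b})\leq m_{J}$, and \eqref{eq:pinned} gives
\[
    s_{b}-s_{a}\geq\|u(\eta(s_{b}))-u(\eta(s_{a}))\|=c_{J}\geq v_{0}m_{J}.
\]
This proves \eqref{eq:crossing}. Sum it over all lifts of intervals of generation $k$ that lie in $[x(s_{1}),x(s_{2})]$. The corresponding time intervals do not overlap. Letting $k\to\infty$, we obtain $x(s_{2})-x(s_{1})\leq K(s_{2}-s_{1})$. Hence $\eta$ is Lipschitz.

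Now let $s_{0}$ be an interior parameter at which $x$ and $t$ are differentiable and $\gamma(s_{0})\in\Gamma\setminus\Omega$. Then $t(s_{0})=t'(s_{0})=0$, because $t\geq0$. Suppose that $x'(s_{0})\neq0$. Let $J_{k}\in\J_{k}$ be the arc containing $\gamma(s_{0})$, and let $[a_{k},b_{k}]$ be the lift of $I_{J_{k}}$ containing $x(s_{0})$. For large $k$, the intermediate value theorem gives times $\alpha_{k},\beta_{k}$ within $2m_{J_{k}}/|x'(s_{0})|$ of $s_{0}$ such that $x(\alpha_{k})=a_{k}$ and $x(\beta_{k})=b_{k}$. At these times $t=o(m_{J_{k}})$. So \eqref{eq:pinned} applies for large $k$ and gives
\[
    c_{J_{k}}\leq|\alpha_{k}-\beta_{k}|\leq\frac{4m_{J_{k}}}{|x'(s_{0})|}.
\]
Thus the speeds $v_{J_{k}}$ are bounded, which contradicts $\gamma(s_{0})\notin\Omega$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:closed}]
Let $\mathcal{F}$ be a path family in $\Dc$, and let $\sigma$ be admissible for it. Define $\widetilde{\sigma}=(\sigma/\rho)\circ\phi^{-1}$ on $Y$, $\widetilde{\sigma}=\infty$ on $\Omega$, and $\widetilde{\sigma}=0$ on $\Gamma\setminus\Omega$.

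Let $\gamma\in\Phi\mathcal{F}$ be rectifiable. If $\gamma$ has positive length in $\Omega$, then $\int_{\gamma}\widetilde{\sigma}\,ds=\infty$. Otherwise Lemma~\ref{lemm:paths} shows that $\eta=\Phi^{-1}\circ\gamma$ is rectifiable and has zero length in $\T$. Then $\int_{\gamma}\widetilde{\sigma}\,ds=\int_{\eta}\sigma\,ds\geq1$. So $\widetilde{\sigma}$ is admissible for $\Phi\mathcal{F}$. By Lemma~\ref{lemm:null}, $\int_{\Yc}\widetilde{\sigma}^{2}\,d\Ha^{2}=\int_{\D}\sigma^{2}$. We conclude that
\[
    \Mod\Phi\mathcal{F}\leq\Mod\mathcal{F}.
\]

Fix $y\in\Gamma$ and $R>0$. As $r\to0$, the sets $\Phi^{-1}(\overline{B}(y,r))$ shrink to a point, which has positive distance from $\Phi^{-1}(\Yc\setminus B(y,R))$. The Euclidean modulus of the paths joining these two sets therefore tends to zero. The inequality above now verifies the hypothesis of Theorem~\ref{thm:ikonen}(ii). Since $\phi$ is $1$-quasiconformal, so is $\Phi$.
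\end{proof}

\section{Plateau's problem}\label{sec:plateau}

\begin{proof}[Proof of Theorem~\ref{thm:plateau}]
Let $X$ be any complete space and let $u\in\Lambda(\Gamma,X)$. The maps $u\circ\psi$ from Theorem~\ref{thm:morrey} also belong to $\Lambda(\Gamma,X)$. Applying Proposition~\ref{prop:lower} to them gives $\Sq(\Gamma)\leq96\pi\Area(u)<\infty$.

Now let $X$ be proper and geodesic with a quadratic isoperimetric inequality, and let $g$ be a parametrization with $\Sq(g)<\infty$. Theorem~\ref{thm:LWY} and Lemma~\ref{lemm:extension}(i) give $u\in\Lambda(\Gamma,X)$ with $\Area(u)\leq E(u)\leq C(\kappa)\Sq(g)$. We take the infimum over $g$ and use Lemma~\ref{lemm:pruning}. The least area is attained by \cite[Theorem 1.1]{LW}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:absolute}]
If $\Sq(\Gamma)=\infty$, then $\Lambda(\Gamma,X)$ is empty for every $X$. Otherwise we argue as in \cite{LW}. The injective hull $X_{0}$ of $\Gamma$ is compact and geodesic, and Lipschitz maps into it extend with the same constant \cite{Lan}. In particular, it has a quadratic isoperimetric inequality, so Theorem~\ref{thm:plateau} gives a map of least area in $\Lambda(\Gamma,X_{0})$. Every $X\supset\Gamma$ has a $1$-Lipschitz map into $X_{0}$ that fixes $\Gamma$. Hence no map in $\Lambda(\Gamma,X)$ has smaller area.
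\end{proof}

\section{Curves of bounded turning}\label{sec:circles}

Throughout this section $\Gamma$ has $\lambda$-bounded turning and $\Delta=\diam\Gamma$. For $V\subset\Gamma$, let $P(V,s)$ be the largest number of points of $V$ with mutual distances at least $s$. Both Theorem~\ref{thm:entropy} and Theorem~\ref{thm:planar} rest on the following estimate.

\begin{prop}\label{prop:layers}
Let $Z$ span $\Gamma$. For every nonempty $V\subset\Gamma$ and $0<r\leq\Delta/2$,
\[
    \int_{0}^{r}P(V,s)\,s\,ds\leq C\lambda\,\Ha^{2}\big(\{w\in Z\setminus\Gamma:\dist(w,V)\leq r/2\}\big).
\]
\end{prop}

The lower bound for the area of balls in \cite[Lemma 4.2]{Iko} controls one scale at a time. To add the scales, we look for area on the level sets of $f=\dist(\cdot,\Gamma)$, which are disjoint. The use of bounded turning in the next proof follows the porosity argument of \cite[Theorem 8.2]{MerW}.

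\begin{lemm}\label{lemm:level}
Let $Z$ span $\Gamma$, let $y\in\Gamma$, and let $0<t<\Delta/(16\lambda)$. Then
\[
    \Ha^{1}\big(f^{-1}(t)\cap\overline{B}_{Z}(y,4\lambda t)\big)\geq\lambda t.
\]
\end{lemm}

\begin{proof}
Since $d(y,\cdot)$ is $1$-Lipschitz, it suffices to show that the sphere $F=\{w\in Z:d(y,w)=s\}$ meets $f^{-1}(t)$ whenever $3\lambda t<s\leq4\lambda t$. Suppose that this fails for some $s$.

Choose $z\in\Gamma$ with $d(y,z)\geq\Delta/2>2s$. Let $\Gamma_{1}$ and $\Gamma_{2}$ be the two arcs from $y$ to $z$, and put $F_{i}=\{w\in F:\dist(w,\Gamma_{i})\leq t\}$.

The sets $F_{1}$ and $F_{2}$ are disjoint. Indeed, a common point $w$ would be within distance $t$ of points $a\in\Gamma_{1}$ and $b\in\Gamma_{2}$. A connected subset of $\Gamma$ of diameter at most $2\lambda t$ contains $a$ and $b$, and hence contains $y$ or $z$. Then $\dist(w,\{y,z\})\leq3\lambda t<s$. This is impossible, since $d(w,y)=s$ and $d(w,z)>s$.

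As $F$ misses $f^{-1}(t)$, we have $F\setminus F_{1}=F_{2}\cup(F\cap\{f\geq t\})$, which is compact. So there is a continuous $\chi\colon Z\to[0,1]$ equal to $1$ on $F_{1}$ and to $0$ on $F\setminus F_{1}$. Define $h\colon Z\to\R/\Z$ to be $\chi$ modulo $1$ on $\overline{B}_{Z}(y,s)$ and $0$ elsewhere. It is continuous because $\chi$ takes integer values on $F$.

On $\Gamma_{1}$, the map $h$ has the continuous lift that equals $\chi$ inside the ball and $1$ outside. On $\Gamma_{2}$, it has the continuous lift that equals $\chi$ inside the ball and $0$ outside. These lifts agree at $y$ and differ by $1$ at $z$. Thus $h$ has degree $\pm1$ on $\Gamma$, a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:layers}]
Let $U$ be the set on the right-hand side, and let $0<t\leq r/(9\lambda)$. Choose $P(V,9\lambda t)$ points of $V$ with mutual distances at least $9\lambda t$. The closed balls of radius $4\lambda t<r/2$ about them are disjoint. Lemma~\ref{lemm:level} gives
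\[
    \Ha^{1}(U\cap f^{-1}(t))\geq\lambda t\,P(V,9\lambda t).
\]
Integrate in $t$, apply \eqref{eq:coarea}, and substitute $s=9\lambda t$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:entropy}]
We have $N(2s)\leq P(\Gamma,s)$. So Proposition~\ref{prop:layers}, with $V=\Gamma$ and $r=\Delta/2$, gives $\En(\Gamma)\leq C\lambda\Ha^{2}(Z\setminus\Gamma)$ whenever $Z$ spans $\Gamma$. For every parametrization $g$ with $\Sq(g)<\infty$, Lemmas~\ref{lemm:extension}(ii) and \ref{lemm:realization} provide a disk $Z$ spanning $\Gamma$ with $\Ha^{2}(Z\setminus\Gamma)\leq C\Sq(g)$. Hence $\En(\Gamma)\leq C\lambda\Sq(\Gamma)$.

For the reverse inequality we subdivide into arcs of equal diameter, as in \cite{HM,Mey}. Start with two points at distance $\Delta$. Cut each arc into two children of equal diameter, which is possible by continuity. Each child then has at least half the diameter of its parent.

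Let $0<t\leq\Delta$. Consider a finite family of $n$ of these arcs, all of diameter at least $t$, that contains $\J_{1}$ and all ancestors of its members. The members have $n+2$ children outside the family. These children do not overlap, and their diameters are at least $t/2$. Orient $\Gamma$ and consider their initial points. Each of the two arcs between two such points contains one of the children, so the points have mutual distances at least $t/(2\lambda)$. Therefore $n\leq N(t/(4\lambda))$.

Thus at most $N(t/(4\lambda))$ of the arcs have diameter at least $t$. In particular, the arcs form a subdivision, and
\[
    \Sq(\Gamma)\leq\sum_{J}(\diam J)^{2}\leq\int_{0}^{\Delta}2t\,N\Big(\frac{t}{4\lambda}\Big)dt\leq32\lambda^{2}\En(\Gamma).
\]
Finally, $\En(\Gamma)<\infty$ implies $\liminf_{t\to0}N(t)t^{2}=0$, and hence $\Ha^{2}(\Gamma)=0$. The last assertion now follows from Theorem~\ref{thm:main}.
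\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:planar}]
The implication (b)$\Rightarrow$(a) is trivial.

Assume (a). In this part of the proof, balls are closed balls of $\Gamma$. If $V$ is a ball of radius $r\leq\Delta/2$, then Proposition~\ref{prop:layers} and \eqref{eq:growth} give
\[
    \int_{0}^{r}P(V,s)\,s^{2}\,\frac{ds}{s}\leq Mr^{2},
    \qquad\text{where }M=C\lambda C_{U}.
\]
Put $\epsilon_{0}=e^{-2M}/2$. The interval $[\epsilon_{0}r,r/2]$ has logarithmic length $2M$. So there is $\epsilon\in[\epsilon_{0},1/2]$, depending on $V$, with $P(V,\epsilon r)\leq\epsilon^{-2}/2$. Define $\alpha$ by $\epsilon_{0}^{\alpha-2}=2$, that is,
\[
    \alpha=2-\Big(1+\frac{2M}{\log2}\Big)^{-1}.
\]
Then $V$ is covered by at most $\epsilon^{-\alpha}$ balls of radius $\epsilon r$.

Fix $t>0$. We claim that a ball of radius $r\in[\epsilon_{0}t,\Delta/2]$ is covered by at most $(r/(\epsilon_{0}t))^{\alpha}$ balls of radius $t$. This is clear for $r\leq t$. Suppose that it holds for $r\leq2^{k}t$, and let $t<r\leq2^{k+1}t$. Cover the ball by at most $\epsilon^{-\alpha}$ balls of radius $\epsilon r\in[\epsilon_{0}t,2^{k}t]$, and apply the induction hypothesis to each of them. The factors $\epsilon^{-\alpha}$ and $\epsilon^{\alpha}$ cancel, which proves the claim.

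Finitely many balls of radius $\Delta/2$ cover $\Gamma$, so its Assouad dimension is at most $\alpha<2$. By \cite{TV} and \cite{HM}, $\Gamma$ is a planar quasicircle. This proves (c) and the dimension bound.

Assume (c). Let $h\colon\Gamma\to\R^{2}$ be a bi-Lipschitz embedding, scaled to be $1$-Lipschitz, and let $Y$ be the bounded component of $\R^{2}\setminus h(\Gamma)$. Embed $\Gamma$ isometrically in $\ell^{\infty}$, and extend $h^{-1}$ coordinatewise to a Lipschitz map $u\colon\Yc\to\ell^{\infty}$. The metric $\max\{|z-w|,\|u(z)-u(w)\|\}$ on $\Yc$ is bi-Lipschitz equivalent to the Euclidean one and makes $\partial Y$ isometric to $\Gamma$. It satisfies \eqref{eq:growth}, and a Riemann map onto $Y$ is quasiconformal for it. This proves (b).
\end{proof}

\section{Concluding remarks}\label{sec:remarks}

Douglas's formula in $\R^{n}$ is an identity, whereas Theorems~\ref{thm:main} and \ref{thm:plateau} determine the least area only up to a constant factor. We do not know the best constants.

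Douglas \cite{Dou} also spanned Jordan curves of infinite filling area in $\R^{n}$ by minimal surfaces, in a generalized sense. Our results say nothing about such surfaces in metric spaces. In particular, we do not know whether a metric circle with $\Sq(\Gamma)=\infty$ bounds a continuous disk in its injective hull whose compact subdisks minimize area.

Theorem~\ref{thm:planar} describes the boundaries of domains satisfying \eqref{eq:growth} only among curves of bounded turning. It is natural to ask whether a Carleson type condition on the chords of a subdivision describes them in general.

\end{document}
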